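\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uR}{\mathbf{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\eps}{\epsilon}
\newcommand{\bq}{\bar q}

\begin{document}

\title[The error term in parametric geometry of numbers]
{On the error term in\\ parametric geometry of numbers}
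\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy proved that the successive minima which Schmidt and Summerer attach to
a point of $\bR^n$ are described, up to bounded difference, by $n$-systems.
We compute the next term of this approximation. To an $n$-system $\uP$ we
attach an explicit corrected map $\uP^*$. We show that, for every point,
the minima follow such a map within $\log(1+C\sqrt n\,e^{-\gamma})$, where
$\gamma$ measures how isolated the minimum is. The factor $\sqrt n$ is best
possible. Conversely, if the components of $\uP$ are $\delta$ apart at its
switch numbers, with $\delta\ge\log n+C$, we realize $\uP^*$ within
$Cne^{-\delta}$, and with an error tending to zero if the separation tends
to infinity. Without separation there is an arithmetic obstruction, which
is the only one for systems at bounded distance from the latter. As an
application, we prescribe simultaneously the ordinary and the uniform
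constants of approximation of a linear form.
\end{abstract}

\maketitle

\section{Introduction}

Parametric geometry of numbers was created by W.~M.~Schmidt and L.~Summerer
\cite{SS09,SS13}, and D.~Roy \cite{Roy} showed that it describes completely
the successive minima attached to a point, provided that bounded functions
are neglected. This suffices for the study of exponents of approximation,
but all information on constants of approximation is lost. Our purpose here
is to find out what the neglected bounded function is.

Let $n\ge2$ and let $\uu$ be a unit vector of $\bR^n$ for the Euclidean norm
$\|\ \|$. For $q\ge0$, we denote by $L_{\uu,1}(q)\le\dots\le L_{\uu,n}(q)$
the logarithms of the successive minima of $\bZ^n$ for the norm
\[
 |\ux|_q=\max\{\|\ux\|,\ e^q|\ux\cdot\uu|\},
\]
and we put $\uL_\uu=(L_{\uu,1},\dots,L_{\uu,n})$. The combinatorial objects
of the theory are the following, called $(n,0)$-systems in \cite{Roy}.

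\begin{definition}
An \emph{$n$-system} is a continuous map
$\uP=(P_1,\dots,P_n)\colon[q_0,\infty)\to\bR^n$ with $0\le P_1\le\dots\le P_n$
and $P_1(q)+\dots+P_n(q)=q$, for which there is a right continuous step
function $m(q)$, the \emph{moving index}, such that
\begin{itemize}
\item[(S1)] the right derivative of $P_j$ at $q$ is $1$ if $j=m(q)$, and $0$
otherwise,
\item[(S2)] if $m$ increases from $j$ to $j'$ at $q$, then
$P_j(q)=P_{j'}(q)$.
\end{itemize}
Its \emph{switch numbers} are $q_0$ and the points where $m$ decreases. We
say that $\uP$ is \emph{$\delta$-separated} if $P_1$ and all the differences
$P_{j+1}-P_j$ are at least $\delta$ at each switch number. We say that it is
\emph{asymptotically separated} if $P_1$ is unbounded and these differences
tend to infinity along the switch numbers.
\end{definition}

A system is \emph{rigid of mesh $\delta$} if its components are distinct
positive multiples of $\delta$ at each switch number. It is then
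$\delta$-separated. Roy's theorem \cite[Theorem 1.3]{Roy} states that, for
any $\delta>0$, the maps $\uL_\uu$ and the rigid systems of mesh $\delta$
are the same modulo bounded functions. To go further, we round off the
convex corners of the sums $M_j=P_1+\dots+P_j$ by means of the function
\[
 \kappa(t)=\tfrac12\log(1+e^{2t}),\qquad \kappa(-\infty)=0.
\]

\begin{definition}
Let $\uP$ be an $n$-system, let $q\ge q_0$ and let $1\le j<n$. If
$j\ge m(q)$, we denote by $\tau_j(q)$ the smallest $t\ge q_0$ such that
$m\le j$ on $[t,q]$. If $j<m(q)$, we denote by $\tau_j(q)$ the first $t>q$
with $m(t)\le j$, or $\infty$ if there is none. We put $\tau_0(q)=\infty$,
$\tau_n(q)=0$, $M_0=0$ and
\[
 M_{j,q}(t)=M_j(q)-\max\{0,q-\tau_j(q)\}+\kappa(t-\tau_j(q))
 \quad(0\le j\le n,\ t\in\bR).
\]
The \emph{corrected system} $\uP^*=(P_1^*,\dots,P_n^*)$ is given by
\begin{equation}\label{eq:Pstar}
 P_j^*(q)=\sup_{r\in\bR}\big(M_{j,q}(q+r)-M_{j-1,q}(q+r)-\kappa(r)\big).
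\end{equation}
\end{definition}

In terms of the numbers $s=e^{q-\tau_{j-1}(q)}\le s'=e^{q-\tau_j(q)}$, this
reads
\[
 P_j^*(q)=P_j(q)+\log\frac{\max\{1,s\}}{\max\{1,s'\}}
  +\frac12\log\sup_{x>0}\frac{1+xs'^2}{(1+x)(1+xs^2)}\,.
\]
The supremum is $1$ if $s'^2\le1+s^2$, and
$s'^4\big(\sqrt{s'^2-s^2}+s\sqrt{s'^2-1}\,\big)^{-2}$ otherwise. The
fraction is at most $\max\{1,s'^2\}/\max\{1,s^2\}$, and it is at least
$s'^2/(1+s)^2$ for $x=1/s$. Thus
\begin{equation}\label{eq:dent}
 -\log\big(1+e^{-|q-\tau_{j-1}(q)|}\big)\le P_j^*(q)-P_j(q)\le0,
\end{equation}
and in particular $P_1^*=P_1$. For a rigid system of mesh $\delta$, we have
$P_j^*(q)=P_j(q)$ if $\tau_j(q)=\tau_{j-1}(q)$, and otherwise the lower
bound in \eqref{eq:dent} is attained within $O(e^{-\delta})$. So, for large
mesh, the correction is a dent of depth about $\log2$ in the component
which stops moving at each switch. Our main result uses the notation
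\[
 \gamma_j(q)=\min_{i\ne j}|P_i(q)-P_j(q)|.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every
$n\ge2$.
\begin{itemize}
\item[(i)] For each unit vector $\uu\in\bR^n$, there is an $n$-system $\uP$
on $[0,\infty)$ with
\[
 |L_{\uu,j}(q)-P_j^*(q)|\le\log\big(1+C\sqrt n\,e^{-\gamma_j(q)}\big)
 \quad(1\le j\le n,\ q\ge0).
\]
\item[(ii)] For each $\delta$-separated $n$-system $\uP$ on $[q_0,\infty)$
with $\delta\ge\log n+C$, there is a unit vector $\uu\in\bR^n$ with
\[
 \|\uL_\uu(q)-\uP^*(q)\|_\infty\le Cne^{-\delta}\quad(q\ge q_0).
\]
\item[(iii)] For each asymptotically separated $n$-system $\uP$, there is a
unit vector $\uu\in\bR^n$ such that $\uL_\uu(q)-\uP^*(q)$ tends to $0$ as
$q\to\infty$.
\end{itemize}
\end{theorem}

Together with the combinatorial approximation of $n$-systems by rigid ones
\cite[\S\S7--8]{Roy}, this contains Roy's theorem. It also sharpens its
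constants. Part (i) gives $\|\uL_\uu-\uP\|_\infty\le\frac12\log n+O(1)$,
where \cite[Theorem 8.2]{Roy} gives a bound of order $n^62^n\log n$. For a
rigid system of large mesh, Part (ii) gives
$\|\uL_\uu-\uP\|_\infty\le\log2+Cne^{-\delta}$, where
\cite[Theorem 5.5]{Roy} gives $n\log(8e^4n)$. We will see that the factor
$\sqrt n$ in (i) and the rate $e^{-\delta}$ in (ii) cannot be improved. We
do not know whether the factor $n$ in (ii) is needed.

Let us say that $\uu$ \emph{realizes} $\uP$ if $\uL_\uu-\uP$ is bounded and
if, for each $j$, the difference $L_{\uu,j}(q)-P_j^*(q)$ tends to $0$ as
$\gamma_j(q)\to\infty$. By (i), each unit vector realizes some $n$-system,
and one might expect that each $n$-system is realized. This is false.
Suppose that $\|\uP-\uR\|_\infty\le K$ for an asymptotically separated
system $\uR$. At each large number $\bq$ where the moving index of $\uR$
passes from some $j$ to $j+1$, we define the \emph{rise} of $\uP$ to be
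\[
 P_j(\bq+2K)-P_{j+1}(\bq-2K).
\]
It is the amount by which a horizontal segment of the graph of $\uP$ is
lifted when the moving component goes through it. It may be any
non-negative number.

\begin{theorem}\label{thm:rise}
Let $\uP$ be an $n$-system at bounded distance from an asymptotically
separated one. Then $\uP$ is realized by some unit vector if and only if
the distance to $\bZ$ of the exponentials of its rises tends to $0$.
\end{theorem}

We do not have a similar criterion for arbitrary $n$-systems. For an
application of Theorem \ref{thm:main}, put
$\psi_\uu(X)=\min\{|\ux\cdot\uu|\,;\,\ux\in\bZ^n,\ 0<\|\ux\|\le X\}$.

\begin{corollary}\label{cor}
Let $n\ge3$, let $1<\alpha<\beta$, and put
$\hat\omega=1+\alpha+\dots+\alpha^{n-2}$ and
$\omega=\beta+\dots+\beta^{n-1}$. For any $c,\hat c\in(0,\infty)$, there is
a unit vector $\uu\in\bR^n$ with
\[
 \liminf_{X\to\infty}X^{\omega}\psi_\uu(X)=c
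 \quad\text{and}\quad
 \limsup_{X\to\infty}X^{\hat\omega}\psi_\uu(X)=\hat c.
\]
\end{corollary}

By the theorem of Marnat and Moshchevitin \cite{MM}, these pairs
$(\omega,\hat\omega)$ fill the interior of the joint spectrum of the
ordinary and uniform exponents of a linear form. The uniform constant alone
can be prescribed by the work of Agin and Weiss \cite{AW}; see also
Schleischitz \cite{Schl}, and Bandi and de Saxc\'e \cite{BdS} for exact
ordinary approximation. Roy's theorem was applied to such questions in
\cite{BGMRV}, where it locates a constant up to a bounded factor.

Roy's theorem has been extended to matrices, with Hausdorff and packing
dimensions, by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, to general
diagonal flows by Solan \cite{Sol}, and to number fields by Po\"els and Roy
\cite{PR}. All these results hold up to bounded difference. An exact
description is known over fields of rational functions \cite{RW}, where no
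correction appears. The slopes of Stuhler and Grayson, which we use below,
were brought into this subject in \cite{Sax,Sol}.

Section \ref{sec:prel} compares successive minima with slopes and with
quotient norms. In Section \ref{sec:inv}, we solve the inverse problem for
separated systems. As in \cite[\S5]{Roy}, the point $\uu$ is a limit of
normals to rational hyperplanes, but we choose these normals so that each
step corrects the errors of the previous ones. Section \ref{sec:app} turns
the slopes of a given point into an $n$-system, by reading each slope at
its own time. Section \ref{sec:opt} deals with optimality, and the results
stated above are proved in Section \ref{sec:proof}. Implied constants are
absolute unless otherwise stated.

\section{Slopes and successive minima}\label{sec:prel}

We fix a unit vector $\uu\in\bR^n$, write $L_j=L_{\uu,j}$, and put
$\kappa_0=\kappa(0)=\frac12\log2$. Note that $\kappa$ is convex, that
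$0\le\kappa'\le1$ and that $\kappa(t)-\kappa(-t)=t$.

\subsection{Heights}
The height $H(V)$ of a rational subspace $V$ of $\bR^n$ is the covolume of
$V\cap\bZ^n$ in $V$, with $H(0)=1$. If $\uy\in\bR^n$ satisfies
$\uy\cdot(V\cap\bZ^n)=d^{-1}\bZ$ with $d>0$, then
\begin{equation}\label{eq:height}
 H(V\cap\uy^\perp)=d\,H(V)\,\|\proj_V(\uy)\|.
\end{equation}
For $t\in[-\infty,\infty)$, let $Q_t(\ux)=\|\ux\|^2+e^{2t}(\ux\cdot\uu)^2$,
so that $|\ux|_q^2\le Q_q(\ux)\le2|\ux|_q^2$. The logarithm of the covolume
of $V\cap\bZ^n$ for $Q_t$ is
\[
 h_V(t)=\log H(V)+\kappa(t-\tau(V)),\quad\text{where}\quad
 \tau(V)=-\log\|\proj_V(\uu)\|\in[0,\infty].
\]
If $W\subseteq V$, then $\tau(W)\ge\tau(V)$, and so $h_V-h_W$ is
non-decreasing and $1$-Lipschitz.

\subsection{Slopes}
We recall the construction of \cite{St,Gr}. The lower boundary of the convex
hull of the points $(\dim V,h_V(t))$ is a convex polygon. Let
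$\mu_1(t)\le\dots\le\mu_n(t)$ be its slopes over $[0,1],\dots,[n-1,n]$.
Their sum is $\kappa(t)$, and they vanish for $t=-\infty$. We say that $V$
\emph{lies on the polygon} at time $t$ if
$h_V(t)=\mu_1(t)+\dots+\mu_{\dim V}(t)$, and that $j$ is a \emph{vertex} if
$j\in\{0,n\}$ or $\mu_j(t)<\mu_{j+1}(t)$. The inequality
$h_{V\cap W}+h_{V+W}\le h_V+h_W$ shows that, for each vertex $j$, a single
subspace $V_j(t)$ of dimension $j$ lies on the polygon, and that any
subspace on the polygon contains $V_j(t)$ or is contained in it.

For $t$ bounded above, only finitely many subspaces can lie on the polygon.
So $V_j(t)$ is constant on each interval where $j$ is a vertex, and it still
lies on the polygon at the end-points of that interval. For the same reason,
$\mu_j$ is continuous and is piecewise of the form $(h_V-h_W)/\dim(V/W)$
with $W\subset V$. Hence $\mu_j$ is non-decreasing and $1$-Lipschitz.

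We need one deep fact. Call a Euclidean lattice \emph{stable} if its
covolume is $1$ and all its sublattices have covolume at least $1$. Regev
and Stephens-Davidowitz \cite[\S6]{RS} bound the covering radius of a stable
lattice of rank $d$ by $O(\sqrt d)$ times the supremum of the isotropic
constants of symmetric convex bodies of dimension at most $d$. Klartag and
Lehec \cite{KL} proved that these constants are uniformly bounded. So
\emph{a stable lattice of rank $d$ has covering radius $O(\sqrt d)$}. This
serves only to obtain the exact power of $n$ in Theorem \ref{thm:main}\,(i).

The quotient lattice between two consecutive vertices is stable after
scaling, and squares of covering radii are subadditive along a filtration.
So, for each vertex $j\ge1$,
\begin{equation}\label{eq:cov}
 V_j(t)\cap\bZ^n\ \text{has covering radius}\
 O\big(\sqrt n\,e^{\mu_j(t)}\big)\ \text{for } Q_t.
\end{equation}
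A lattice is generated by its vectors of length at most twice its covering
radius. Moreover, if $i$ is a vertex and $\ux\in\bZ^n\setminus V_i(t)$, then
$Q_t(\ux)\ge e^{2\mu_{i+1}(t)}$, as one sees by considering
$V_i(t)+\bR\ux$. Using the vertices on both sides of $[j-1,j]$, we get
\begin{equation}\label{eq:Lmu}
 -\kappa_0\le L_j(q)-\mu_j(q)\le\tfrac12\log n+O(1)
 \quad(1\le j\le n,\ q\ge0).
\end{equation}

\subsection{Quotient norms}
Let $W\subset V$ be rational subspaces with $\dim(V/W)=1$ and let $\ux$
generate $V\cap\bZ^n$ modulo $W$. We define
\[
 \rho_q(W,V)=\log\min_{\uw\in\ux+W}|\uw|_q.
\]
It lies between $h_V(q)-h_W(q)-\kappa_0$ and $h_V(q)-h_W(q)$. The next lemma
explains the definition of $\uP^*$.

\begin{lemma}\label{lem:quot}
We have
\[
 \rho_q(W,V)=\sup_{r\in\bR}\big(h_V(q+r)-h_W(q+r)-\kappa(r)\big).
\]
Here and in \eqref{eq:Pstar}, restricting to $|r|\le R$ changes the supremum
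by at most $e^{-2R}$.
\end{lemma}

\begin{proof}
The number $|\uw|_q^2$ is the maximum of
$(1-\theta)\|\uw\|^2+\theta e^{2q}(\uw\cdot\uu)^2$ for $\theta\in[0,1]$.
This expression is convex in $\uw$ and affine in $\theta$, so the minimax
theorem lets us minimize over $\uw$ first. The minimum is concave and upper
semi-continuous in $\theta$, hence continuous, and we may assume that
$0<\theta<1$. Writing $\theta/(1-\theta)=e^{2r}$, the expression becomes
$e^{-2\kappa(r)}Q_{q+r}(\uw)$, and the formula follows.

If $\nu$ is non-decreasing and $1$-Lipschitz, then $\nu(q+r)-\kappa(r)$ is
at most $\nu(q+R)-R$ for $r\ge R$, and at most $\nu(q-R)$ for $r\le-R$.
These bounds exceed its values at $r=\pm R$ by $\kappa(-R)\le e^{-2R}$.
\end{proof}

\begin{lemma}\label{lem:isol}
Suppose that $|\mu_i(q)-\mu_j(q)|\ge\gamma\ge1$ for each $i\neq j$. Then
\[
 0\le L_j(q)-\rho_q\big(V_{j-1}(q),V_j(q)\big)
 \le\log\big(1+O(\sqrt n\,e^{-\gamma})\big).
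\]
\end{lemma}

\begin{proof}
Put $\rho=\rho_q(V_{j-1}(q),V_j(q))$, so that
$\mu_j(q)-\kappa_0\le\rho\le\mu_j(q)$. An integer point outside
$V_{j-1}(q)$ has norm at least $e^\rho$ if it lies in $V_j(q)$, and at least
$e^{\mu_{j+1}(q)-\kappa_0}\ge e^\rho$ otherwise. This gives the lower bound.
By \eqref{eq:cov}, the space $V_{j-1}(q)$ is spanned by integer points of
norm $O(\sqrt n\,e^{\rho-\gamma})$, and there is an integer point outside of
it with norm at most $e^\rho+O(\sqrt n\,e^{\rho-\gamma})$.
\end{proof}

By a \emph{flag}, we mean a chain $0=U_0\subset\dots\subset U_n=\bR^n$ of
rational subspaces with $\dim U_j=j$.

\begin{lemma}\label{lem:flag}
Given a flag, put $\rho_j=\rho_q(U_{j-1},U_j)$ for $j=1,\dots,n$. Then
$L_j(q)\ge\min_{i\ge j}\rho_i$, and $U_j\setminus U_{j-1}$ contains an
integer point $\uz$ with $|\uz|_q\le e^{\rho_1}+\dots+e^{\rho_j}$.
\end{lemma}

\begin{proof}
Among $j$ independent integer points, one lies in $U_i\setminus U_{i-1}$ for
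some $i\ge j$. By Gram--Schmidt rounding for $Q_q$, each point of $U_{j-1}$
is at distance at most $\frac12\sum_{i<j}e^{\rho_i+\kappa_0}$ from
$U_{j-1}\cap\bZ^n$.
\end{proof}

\section{The inverse problem for separated systems}\label{sec:inv}

\subsection{Marked flags}
A \emph{marked flag} is a triple $(U,\uy,\ell)$ where $U$ is a flag,
$1\le\ell\le n$, and $\uy\in\bR^n$ is orthogonal to $U_{\ell-1}$ with
$\uy\cdot(U_\ell\cap\bZ^n)=\bZ$. It is \emph{integral} if $\uy\in\bZ^n$.
Writing $\pi_j(\uw)=\|\proj_{U_j}(\uw)\|$, we attach to it the numbers
\[
 G_j=H(U_j)\quad(0\le j<\ell),\qquad
 G_j=H(U_{j+1})\pi_{j+1}(\uy)\quad(\ell-1\le j<n).
\]
The two formulas agree for $j=\ell-1$ by \eqref{eq:height}, and
$G_{n-1}=\|\uy\|$. We call the ratios $g_j=G_j/G_{j-1}$ $(1\le j<n)$ the
\emph{lengths} of the marked flag. In the integral case, \eqref{eq:height}
gives $G_j=H(W_j)$, where
\begin{equation}\label{eq:W}
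 W_j=U_j\quad(j<\ell),\qquad W_j=U_{j+1}\cap\uy^\perp\quad(\ell\le j<n).
\end{equation}
So the lengths are then the Gram--Schmidt norms of any basis of
$\bZ^n\cap\uy^\perp$ adapted to $W_1\subset\dots\subset W_{n-1}$. The next
two lemmas move the mark down and up. The first is a form of nearest plane
rounding \cite{Ba}.

\begin{lemma}\label{lem:down}
Let $(U,\uy,\ell)$ be an integral marked flag, and let $(U,\uz,k)$ be a
marked flag with $k<\ell$. Let $(\ue_1,\dots,\ue_{n-1})$ be an orthonormal
basis of $\uy^\perp$ adapted to \eqref{eq:W}. The points of
$\uz+(\bZ^n\cap U_k^\perp)$ have the form
\[
 \uy'=\eta_k\ue_k+\dots+\eta_{n-1}\ue_{n-1}+N\uy
 \quad\text{with}\quad|\eta_k|=1/g_k,
\]
where $g_{k+1}\eta_{k+1},\dots,g_{n-1}\eta_{n-1},N$ can be chosen in turn,
each arbitrarily in a coset of $\bZ$ determined by the previous choices.
Assume that $N>0$ and put
\[
 \Phi_j=(\eta_k^2+\dots+\eta_j^2)^{1/2},\qquad
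 r_j=\frac{\pi_j(\uy')}{N\pi_j(\uy)}\quad(\ell\le j\le n).
\]
Then the lengths of $(U,\uy',k)$ are $g'_j=g_j$ for $j<k$, and
\[
 g'_{j-1}=\frac{g_j\Phi_j}{\Phi_{j-1}}\ \ (k<j<\ell),\qquad
 g'_{\ell-1}=\frac{Nr_\ell}{\Phi_{\ell-1}},\qquad
 g'_j=\frac{g_jr_{j+1}}{r_j}\ \ (\ell\le j<n).
\]
\end{lemma}

\begin{proof}
Take a basis of $\bZ^n$ adapted to $W_1\subset\dots\subset W_{n-1}$ and let
$(\ux_1^*,\dots,\ux_n^*)$ be its dual basis. Then
$\ux^*_{k+1},\dots,\ux^*_n$ generate $\bZ^n\cap U_k^\perp$. Moreover
$\ux_n^*=\pm\uy$ and, for $j<n$, the point $\ux_j^*$ is orthogonal to
$W_{j-1}$ with $\ux_j^*\cdot\ue_j=\pm1/g_j$. This proves the first
assertion. The second holds because $G'_{j-1}=H(U_j)\pi_j(\uy')$ is equal to
$G_j\Phi_j$ for $k\le j<\ell$, and to $G_{j-1}Nr_j$ for $j\ge\ell$.
\end{proof}

\begin{lemma}\label{lem:up}
Let $U$ be a flag, let $1\le k<\ell'\le n$, and let $d_1,\dots,d_{n-1}$ be
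positive integers with $d_j=1$ unless $k\le j<\ell'$. There is a marked flag
$(U,\uz,k)$ with the following property. For
$\uy'\in\uz+(\bZ^n\cap U_k^\perp)$, put $U'_j=U_{j+1}\cap\uy'^\perp$ if
$k\le j<\ell'$, and $U'_j=U_j$ otherwise. If $(U,\uy',k)$ has lengths
$g'_j$, then $(U',d_1\cdots d_{n-1}\uy',\ell')$ is an integral marked flag
with lengths $d_jg'_j$.
\end{lemma}

\begin{proof}
Take a basis $(\ux_1,\dots,\ux_n)$ of $\bZ^n$ adapted to $U$, and define
$\uz$ by $\uz\cdot\ux_j=0$ for $j<k$ and
$\uz\cdot\ux_j=(d_1\cdots d_{j-1})^{-1}$ for $j\ge k$. Then
$\uy'\cdot(U_{j+1}\cap\bZ^n)=(d_1\cdots d_j)^{-1}\bZ$ for $k\le j<n$, and we
conclude by \eqref{eq:height}.
\end{proof}

In this section, we use Lemma \ref{lem:up} with all $d_j$ equal to $1$.

\subsection{Cascades}
We now fix a $\delta$-separated $n$-system $\uP$ on $[q_0,\infty)$. We put
$\eps=e^{-\delta}$ and assume that $n\eps$ is smaller than a suitable
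absolute constant.

We agree that the moving index is $n$ just before $q_0$. A \emph{cascade} is
a maximal sequence of consecutive downward jumps of $m$. Suppose that it
takes $m$ from $\ell$ down to $k$. For $k\le j<\ell$, let $\tau_j$ be the
time at which $m$ becomes $\le j$. The cascade starts at $q^-=\tau_{\ell-1}$
and ends at $q^+=\tau_k$. Let $\ua\in\bR^{n-1}$ be the point $\uP(q^-)$
without its $\ell$-th coordinate, and let $\ua'\in\bR^{n-1}$ be $\uP(q^+)$
without its $k$-th coordinate. The following properties are immediate.
\begin{itemize}
\item[(C1)] We have $\uP(\tau_j)=(a_1,\dots,a_j,a'_j,\dots,a'_{n-1})$ for
$k\le j<\ell$, and these coordinates are at least $\delta$ apart from each
other and from $0$. Moreover $a'_{j-1}\ge a_j$ for $k<j<\ell$, and
$a'_j=a_j$ for $j<k$ and for $j\ge\ell$.
\item[(C2)] After the cascade, $m$ goes up by unit steps to some $\ell'>k$.
If there is a next cascade, it starts from the index $\ell'$ at a time
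$q''\ge q^++2\delta$. Otherwise $\ell'=n$, and we put $q''=\infty$.
\item[(C3)] The point $\ua$ of the next cascade is $\ua'$.
\end{itemize}

\begin{proposition}\label{prop:flags}
There are a unit vector $\uu$ and, for each $q\ge q_0$, a flag $U(q)$ such
that
\[
 h_{U_j(q)}(t)=M_{j,q}(t)+O(n\eps)\quad(0\le j\le n,\ t\in\bR).
\]
\end{proposition}

\begin{proof}
We attach to each cascade an integral marked flag $(U,\uy,\ell)$ and a
marked flag $(U,\uy',k)$, in such a way that the errors
\[
 o_j=\log g_j-a_j,\qquad o'_j=\log g'_j-a'_j\qquad(1\le j<n)
\]
are $O(\eps)$. To begin with, let $U_j$ be spanned, for $j<n$, by the first
$j$ of the points
\[
 (1,N_1,0,\dots,0),\ (0,1,N_2,0,\dots,0),\ \dots,\ (0,\dots,0,1,N_{n-1}),
\]
where $N_i=\lceil e^{P_i(q_0)}\rceil$. Take $\ell=n$ and let $\uy$ be a
primitive normal to $U_{n-1}$. These points are part of a basis of $\bZ^n$
and $N_j\le g_j\le N_j+1$. So $\log g_j=P_j(q_0)+O(\eps)$, as required.

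Given $(U,\uy,\ell)$, we take $\uz$ from Lemma \ref{lem:up} and choose
$\uy'$ as explained below. That lemma then provides the next integral marked
flag $(U',\uy',\ell')$, whose errors are the $o'_j$ by (C3). We may assume
inductively that $\sum|o_j|\le1$ for the current cascade and for all earlier
ones. The implied constants below use only this weak hypothesis.

\smallskip
\emph{Choice of $\uy'$.} Let $k<j<\ell$. By Lemma \ref{lem:down}, we have
\[
 g'_{j-1}=\big(g_j^2+(g_j\eta_j)^2\Phi_{j-1}^{-2}\big)^{1/2}
 \quad\text{where}\quad \Phi_{j-1}^{-1}\le g_k\ll\eps g_j.
\]
If $g_j\le\exp(a'_{j-1})$, we can thus choose $\eta_j$ so that
$|g'_{j-1}-\exp(a'_{j-1})|\le g_k/2$. Otherwise we choose it with
$|g_j\eta_j|\le1/2$. As $a'_{j-1}\ge a_j$, this gives respectively
\begin{equation}\label{eq:o1}
 o'_{j-1}=O(\eps)\quad\text{or}\quad 0<o'_{j-1}\le o_j+O(\eps^2)
 \qquad(k<j<\ell).
\end{equation}
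For $j\ge\ell$ we take $|g_j\eta_j|\le1/2$, so that
$\Phi_{n-1}\le2\Phi_{\ell-1}$. Finally we put $b=a'_{\ell-1}$ and take $N$
within $1/2$ of $\Phi_{\ell-1}e^b$. The latter number is at least
$e^b/g_k\gg1/\eps$.

Put $\uv=\uy/\|\uy\|$ and $\uv'=\uy'/\|\uy'\|$. By (C1), we have
$\|\uy\|=G_{n-1}\asymp e^{q^--b}$, and therefore
\begin{equation}\label{eq:dir}
 \Big\|\frac{\uy'}{N\|\uy\|}-\uv\Big\|=\frac{\Phi_{n-1}}{N\|\uy\|}
 \ll e^{-q^-},\qquad \|\uv'-\uv\|\ll e^{-q^-}.
\end{equation}
For $k\le j<\ell$, property (C1) also gives
\begin{equation}\label{eq:break}
 H(U_j)=e^{M_j(\tau_j)+O(E)},\qquad
 \pi_j(\uv')=\frac{G'_{j-1}}{G_jG'_{n-1}}=e^{-\tau_j+O(E)},
\end{equation}
where $E=\sum(|o_i|+|o'_i|)$.

\smallskip
\emph{Control of the errors.} Say that a cascade \emph{meets} $j$ if
$k\le j<\ell$. For $\ell\le j<n$, let $t_j$ be the number $\tau_j$ of the
last earlier cascade which meets $j$. The space $U_j$ has not changed since
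then. By \eqref{eq:dir} and (C2), the unit normal has moved by
$O(\eps^2e^{-t_j})$ since then. So \eqref{eq:break}, for that earlier
cascade, gives $\pi_j(\uv)\asymp e^{-t_j}$. This is also true for $j=n$ with
$t_n=0$. Then \eqref{eq:dir} yields $|r_j-1|\ll e^{t_j-q^-}\le\eps^2$ for
$\ell\le j\le n$. As $t_{j+1}\le t_j$, we obtain
\begin{equation}\label{eq:o2}
 o'_{\ell-1}=O(\eps),\qquad
 o'_j=o_j+O(e^{t_j-q^-})\quad(\ell\le j<n),
\end{equation}
while $o'_j=o_j$ for $j<k$.

By \eqref{eq:o1} and \eqref{eq:o2}, a cascade which meets $j$ resets the
$j$-th error to a number which is $O(\eps)$ or, if $j<n-1$, has absolute
value at most $|o_{j+1}|+O(\eps^2)$. Until the next such cascade, $t_j$ is
fixed and $q^-$ grows by at least $2\delta$ at each step, so this error
varies by $O(\eps^2)$ in total. Descending induction on $j$ shows that all
errors produced so far, including the $o'_j$, are
$O(\eps+n\eps^2)=O(\eps)$. As $n\eps$ is small, we get $\sum|o'_j|\le1$ and
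the induction goes on.

\smallskip
\emph{Conclusion.} Let $\uu$ be the limit of the unit normals, or the last
of them. By \eqref{eq:dir} and \eqref{eq:break}, each cascade satisfies
\begin{equation}\label{eq:u}
 \|\uu-\uv'\|\ll e^{-q''}
\end{equation}
and, for each $j$ that it meets,
\begin{equation}\label{eq:data}
 \log H(U_j)=M_j(\tau_j)+O(n\eps),\qquad \tau(U_j)=\tau_j+O(n\eps).
\end{equation}
Before the first cascade, let $U(q)$ be the initial flag. During a cascade,
let $U(q)=U$. For $q^+<q<q''$, let $U_j(q)$ be $U'_j$ if $j<m(q)$, and $U_j$
otherwise. Then $U_j(q)$ changes only when $m$ passes from $j$ to $j+1$. So,
if $1\le j<n$ and $\tau_j(q)<\infty$, it is the space $U_j$ of the cascade
which contains $\tau_j(q)$, and \eqref{eq:data} gives the result. If
$\tau_j(q)=\infty$, then $U_j(q)$ is orthogonal to all later normals, thus
to $\uu$, and its height is one of the numbers $G_j$, equal to
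$e^{M_j(q)+O(n\eps)}$. For $j\in\{0,n\}$ there is no error.
\end{proof}

\begin{proposition}\label{prop:inv}
This vector $\uu$ satisfies $\|\uL_\uu(q)-\uP^*(q)\|_\infty\ll n\eps$ for
each $q\ge q_0$.
\end{proposition}

\begin{proof}
Fix $q$ and put $\rho_j=\rho_q(U_{j-1}(q),U_j(q))$. By Lemma \ref{lem:quot},
we have $\rho_j=P_j^*(q)+O(n\eps)$. For $j\ge2$, put
$\gamma=P_j(q)-P_{j-1}(q)$. Then $q$ is at distance at least $\delta-\gamma$
from every switch number, so \eqref{eq:dent} gives
\begin{equation}\label{eq:dent2}
 P_j^*(q)\ge P_j(q)-\min\{\log2,\ \eps e^{\gamma}\}\ge P_{j-1}(q)-O(\eps).
\end{equation}
Thus $\rho_i\le\rho_j+O(n\eps)$ whenever $i<j$. By Lemma \ref{lem:flag}, it
remains to find, for each $j$, an integer point of
$U_j(q)\setminus U_{j-1}(q)$ with norm at most $\lambda(1+O(n\eps))$, where
$\lambda=e^{\rho_j}\asymp e^{P_j(q)}$. The same lemma provides one if $j=1$
or $\gamma\ge\delta$.

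Suppose that $\gamma<\delta$. The components at rest are always $\delta$
apart, so $m=m(q)$ is $j-1$ or $j$. Moreover the moving index passes from
$j-1$ to $j$ at a time $\bq$ with $|q-\bq|=\gamma$. With the notation of the
last cascade before $q$, we have $q^++\delta\le\bq\le q''-\delta$.

Let $(\ux'_1,\dots,\ux'_{n-1})$ be a basis of $\bZ^n\cap\uy'^\perp$ adapted
to the spaces \eqref{eq:W} of $(U,\uy',k)$, and let $\ux$ generate
$U_k\cap\bZ^n$ modulo $U_{k-1}$. After Gram--Schmidt rounding, we may assume
that
\[
 \|\ux'_i\|=e^{a'_i}(1+O(\eps)),\qquad \|\ux\|\ll e^{a_k}.
\]
Since $\ux\cdot\uy'=\pm1$, $\log\|\uy'\|=q^+-a_k+O(n\eps)$ and
$P_m(q)=a_k+q-q^+$, the estimate \eqref{eq:u} yields
\[
 e^q|\ux'_i\cdot\uu|\ll e^{a'_i+q-q''},\qquad
 e^q|\ux\cdot\uu|=e^{P_m(q)}(1+O(n\eps)).
\]
Put $W=U_{j-1}(q)$. We define a basis $\mathcal B$ of $W\cap\bZ^n$, a
generator $\uz$ of $U_j(q)\cap\bZ^n$ modulo $W$, and two semi-norms $f,g$
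with maximum $|\ |_q$ as follows:
\[
\begin{array}{c|cccc}
 &\mathcal B&\uz&f(\uw)&g(\uw)\\ \hline
 m=j&\ux'_1,\dots,\ux'_{j-1}&\ux&\|\uw\|&e^q|\uw\cdot\uu|\\
 m=j-1&\ux'_1,\dots,\ux'_{j-2},\ux&\ux'_{j-1}&e^q|\uw\cdot\uu|&\|\uw\|
\end{array}
\]
In the first case $a'_{j-1}=P_j(q)-\gamma$ and $q=\bq+\gamma$. In the second
case $a'_{j-1}=P_j(q)$ and $q=\bq-\gamma$. In both cases
$a_k\le a'_{j-1}-\delta$. So the above estimates and \eqref{eq:dent2} give
\begin{gather*}
 \sum_{\uw\in\mathcal B}f(\uw)\le\frac{\theta\lambda}{2},\qquad
 \sum_{\uw\in\mathcal B}g(\uw)\ll\eps\lambda,\\
 f(\uz)\le\frac\lambda2,\qquad
 g(\uz)\le\lambda\big(1+O(\eps e^\gamma+n\eps)\big),
\end{gather*}
where $\theta$ is an absolute constant times $e^{-\gamma}$. If $\theta\ge1$,
then $e^\gamma\ll1$ and $\uz$ is the required point. Otherwise, choose
$\uw_0\in\uz+W$ with $|\uw_0|_q=\lambda$. At the point
$(1-\theta)\uw_0+\theta\uz$, we have $f\le(1-\theta/2)\lambda$ and
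$g\le\lambda(1+O(n\eps))$. Rounding along $\mathcal B$, we obtain an integer
point of $\uz+W$ with $f\le\lambda$ and $g\le\lambda(1+O(n\eps))$.
\end{proof}

\section{Approximation by $n$-systems}\label{sec:app}

Here $\uu$ is an arbitrary unit vector of $\bR^n$. We prove the following
result, in which no constant depends on $n$.

\begin{proposition}\label{prop:app}
There is an $n$-system $\uP$ on $[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] We have $|P_j(q)-\mu_j(q)|\le1$ for all $j$ and all $q\ge0$.
\item[(ii)] If $1\le j<n$ and $P_{j+1}(q)-P_j(q)\ge\gamma\ge20$, then
\[
 M_{j,q}(t)=h_{V_j(q)}(t)+O(e^{-\gamma})\qquad(|t-q|\le\gamma/2).
\]
\end{itemize}
\end{proposition}

The difficulty is that all the slopes move at the same time. We will single
out one index, read the slopes above it in the future, and read those below
it in the past. For $1\le i<n$, the set
\[
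 Z_i=\{t\in[-\infty,\infty)\,;\,\mu_i(t)=\mu_{i+1}(t)\}
\]
is closed and contains $-\infty$. Given $t\in[-\infty,\infty)$ and
$c\in\{1,\dots,n\}$, we define a non-decreasing sequence
$\sigma(t,c)=(\sigma_1,\dots,\sigma_n)$ by $\sigma_c=t$ and
\[
 \sigma_{i+1}=\inf\{r\in Z_i\,;\,r\ge\sigma_i\}\ \ (i\ge c),\qquad
 \sigma_i=\max\{r\in Z_i\,;\,r\le\sigma_{i+1}\}\ \ (i<c).
\]
The infimum of the empty set is $\infty$, and $\mu_i(\infty)$ denotes the
limit of $\mu_i$.

\begin{lemma}\label{lem:clock}
Let $X$ be a subspace of dimension $j$ which lies on the polygon at a time
$t\in\bR$.
\begin{itemize}
\item[(a)] If $j\ge1$ and $\sigma=\sigma(t,j)$, then $X\subseteq V_i(r)$
whenever $j\le i<n$ and $\sigma_i\le r<\sigma_{i+1}$, and
\[
 0\le\sum_{i>j}\big(\mu_i(\sigma_i)-\mu_i(t)\big)
 \le\kappa(\tau(X)-t)-\kappa(-t).
\]
\item[(b)] If $j<n$ and $\sigma=\sigma(t,j+1)$, then
\[
 0\le\sum_{i\le j}\big(\mu_i(t)-\mu_i(\sigma_i)\big)\le\kappa(t-\tau(X)).
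\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The non-empty intervals $[\sigma_i,\sigma_{i+1})$ with $j\le i<n$
partition $[t,\sigma_n)$. On such an interval, $i$ is a vertex and $V_i(r)$
is constant. This space lies on the polygon at the right end-point, so it is
contained in the space attached to the next interval. The first of these
spaces contains $X$, hence all do. The sum to be estimated is the integral
over $r\ge t$ of $\sum_{\sigma_h>r}\mu'_h(r)$. This integrand vanishes for
$r\ge\sigma_n$, and on $[\sigma_i,\sigma_{i+1})$ it is
\[
 \kappa'(r)-\kappa'\big(r-\tau(V_i(r))\big)\le\kappa'(r)-\kappa'(r-\tau(X)).
\]
The right side is non-negative, with integral $\kappa(\tau(X)-t)-\kappa(-t)$
over $[t,\infty)$.

(b) Going backwards in the same way, we find that $V_i(r)\subseteq X$
whenever $i\le j$ and $\sigma_i<r\le\sigma_{i+1}$. The sum is the integral
over $r\le t$ of $\sum_{\sigma_h<r}\mu'_h(r)$, and this integrand is at most
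$\kappa'(r-\tau(X))$.
\end{proof}

For $t\ge0$, let $c(t)$ be the smallest vertex $c$ with $\tau(V_c(t))\le t$.
It exists and is positive because $\tau(\bR^n)=0$ and $\tau(0)=\infty$. We
also put $c(-\infty)=n$. In both cases, we define
\[
 \up(t)=\big(\mu_1(\sigma_1),\dots,\mu_n(\sigma_n)\big)
 \quad\text{where}\quad\sigma=\sigma(t,c(t)).
\]
The coordinates of $\up(t)$ are non-decreasing, and $\up(-\infty)=0$. Let
$t\ge0$ and let $d$ be the vertex which precedes $c=c(t)$. Then $\sigma_i=t$
for $d<i\le c$. Applying (a) to $V_c(t)$ and (b) to $V_d(t)$, we see that
the positive differences $p_j(t)-\mu_j(t)$ add up to at most
$\kappa_0-\kappa(-t)$, and the negative ones to at least $-\kappa_0$. Thus
\begin{equation}\label{eq:p}
 |p_j(t)-\mu_j(t)|\le\kappa_0\quad(1\le j\le n),\qquad
 |p_1(t)+\dots+p_n(t)-t|\le\kappa_0.
\end{equation}

In the next two lemmas, we take $t<t'$ in $\{-\infty\}\cup[0,\infty)$, and
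denote by $c,\sigma,\up$ and $c',\sigma',\up'$ the corresponding data.

\begin{lemma}\label{lem:chain}
We have $p_j\le p'_j$ for each $j$. Moreover, there are indices
$\alpha\le\min\{c,c'\}$ and $\beta\ge\max\{c,c'\}$ such that $p'_j=p_j$ for
$j\notin[\alpha,\beta]$, and $p'_j\ge p_{j+1}$ whenever $c\le j<\beta$ or
$\alpha\le j<c'$.
\end{lemma}

\begin{proof}
We first note that $\sigma_{c'}\le t'$. Otherwise
$\sigma_i\le t'<\sigma_{i+1}$ for some $i$ with $c\le i<c'$. Then $i$ is a
vertex at time $t'$ and $V_c(t)\subseteq V_i(t')$ by Lemma \ref{lem:clock}.
So $\tau(V_i(t'))\le t'$, against the choice of $c'$.

It follows by ascending induction that $\sigma_j\le\sigma'_j$ for $j\ge c'$.
Indeed $\sigma_j\le t\le\sigma_j'$ if $c'\le j\le c$, and beyond
$\max\{c,c'\}$ both sequences obey the same monotone recursion. For $j<c'$
we use descending induction. If $c\le j<c'$, then $\sigma_{j+1}$ is an
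element of $Z_j$ with $\sigma_{j+1}\le\sigma'_{j+1}$, and so
\begin{equation}\label{eq:overlap}
 \sigma'_j\ge\sigma_{j+1}\ge\sigma_j.
\end{equation}
Below $\min\{c,c'\}$ the recursions agree again. Thus $\sigma_j\le\sigma'_j$
and $p_j\le p'_j$ for all $j$.

Let $\alpha$ and $\beta$ be the extreme elements of
$\{c,c'\}\cup\{j\,;\,\sigma_j\ne\sigma'_j\}$. If $\max\{c,c'\}\le j<\beta$,
then $\sigma_{j+1}<\sigma'_{j+1}$, because an equality would propagate to
all larger indices. So $\sigma_{j+1}\in Z_j$, and the definition of
$\sigma'_{j+1}$ gives \eqref{eq:overlap}. If $\alpha\le j<\min\{c,c'\}$,
then similarly $\sigma_j<\sigma'_j$. As $\sigma'_j\in Z_j$, the definition
of $\sigma_j$ gives \eqref{eq:overlap}. In all three cases, the interval
$[\sigma_{j+1},\sigma'_j]$ contains a point $r\in Z_j$, and
$p'_j\ge\mu_j(r)=\mu_{j+1}(r)\ge p_{j+1}$.
\end{proof}

A \emph{move} consists in raising one coordinate of a non-decreasing
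$n$-tuple from a starting level to a final level, possibly the same, while
keeping the tuple non-decreasing. We call a sequence of moves
\emph{admissible} if no move starts above the final level of the preceding
one. This property survives the deletion of trivial moves. If the moves are
then performed at unit speed, it gives (S2).

\begin{lemma}\label{lem:path}
There is a finite admissible sequence of moves from $\up$ to $\up'$ which
starts at a level $\le p_c$ and ends at a level $\ge p'_{c'}$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the intervals $J_j=[p_j,p'_j]$ for
$\alpha\le j\le\beta$. By Lemma \ref{lem:chain}, its highest connected
component contains $p_c$ and its lowest one contains $p'_{c'}$. Cut $S$ into
cells at the coordinates of $\up$ and $\up'$. We treat the components from
top to bottom and, within a component, the cells from bottom to top. For a
given cell, we raise across it each coordinate $j$ such that $J_j$ contains
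the cell, by decreasing order of $j$. A component reduced to a point gives
a trivial move.

When the $j$-th coordinate crosses a cell, either $p_{j+1}$ is at least the
top of that cell, or $J_{j+1}$ contains the cell and the $(j+1)$-th
coordinate has already crossed it. So the order is preserved. The sequence
is admissible, it starts at the bottom of the highest component, and it
ends at the top of the lowest one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:app}]
We join $\up(-\infty),\up(0),\up(1/4),\up(2/4),\dots$ by means of Lemma
\ref{lem:path}. This gives an $n$-system $\uP$ on $[0,\infty)$ with
$\uP(T_i)=\up(i/4)$ for numbers $T_0\le T_1\le\cdots$. By \eqref{eq:p}, we
have $|T_i-i/4|\le\kappa_0$. If $T_i\le q\le T_{i+1}$, then $P_j(q)$ lies
between $p_j(i/4)$ and $p_j((i+1)/4)$, and so
$|P_j(q)-\mu_j(q)|\le2\kappa_0+1/4\le1$. If $q\le T_0$, both $P_j(q)$ and
$\mu_j(q)$ lie in $[0,1]$. This proves (i).

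Assume the hypotheses of (ii). Then $q\ge\gamma$ and
$\mu_{j+1}(t)-\mu_j(t)\ge\gamma-2-|t-q|$ for all $t$. So the component
$(t_1,t_2)$ of $\bR\setminus Z_j$ which contains $q$ has $t_1\le q-\gamma+2$
and $t_2\ge q+\gamma-2$. Put $X=V_j(q)$, $\tau=\tau(X)$, $A=\log H(X)$ and
$B=A-\tau$, so that
\[
 h_X(t)=\tfrac12\log\big(e^{2A}+e^{2(t+B)}\big).
\]
Let $|t-q|\le\gamma-3$ and let $\sigma=\sigma(t,c(t))$.

If $t<\tau$, then $c(t)>j$ and $\sigma_{j+1}\le t$. We cannot have
$\sigma_{j+1}\le t_1$, since this would give
$p_{j+1}(t)\le\mu_j(t_1)\le\mu_{j+1}(t)-1$, against \eqref{eq:p}. Thus
$\sigma_j=t_1$, and the sum $A'=\sum_{i\le j}p_i(t)$ is independent of $t$.
Lemma \ref{lem:clock}\,(b), applied at time $t_1$, gives
\begin{equation}\label{eq:A}
 A\le A'\le A+\kappa(t_1-\tau).
\end{equation}
If $t\ge\tau$, then $c(t)\le j$, and we find in the same way that
$\sigma_{j+1}=t_2$. So $B'=-\sum_{i>j}p_i(t)$ is independent of $t$. Since
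$\sum_{i>j}\mu_i=\kappa-h_X$ on $[t_1,t_2]$, Lemma \ref{lem:clock}\,(a),
applied at time $t_2$, gives
\begin{equation}\label{eq:B}
 B\le B'\le B+\kappa(\tau-t_2).
\end{equation}
When $t_1=-\infty$ or $t_2=\infty$, we have directly $A'=A$ or $B'=B$.

Thus, for $|i/4-q|\le\gamma-3$, the number $M_j(T_i)$ is $A'$ if $i/4<\tau$,
and $T_i+B'$ otherwise. Note that $T_{i+3}>T_i$ and that, by (S2), the
function $M_j$ is convex with slopes $0$ and $1$ on $[q-\gamma,q+\gamma]$.
Now let $|t-q|\le\gamma/2$. There are three cases.

If $|\tau-q|\le\gamma-6$, each of the two formulas for $M_j$ holds at two
distinct points. Hence $M_j(r)=\max\{A',r+B'\}$ for $|r-q|\le\gamma$, and
$\tau_j(q)=A'-B'$. So $M_{j,q}(t)=\frac12\log(e^{2A'}+e^{2(t+B')})$. Then
\eqref{eq:A} and \eqref{eq:B} yield
\[
 0\le M_{j,q}(t)-h_X(t)\le e^{2(t_1-t)}+e^{2(t-t_2)}\ll e^{-\gamma}.
\]
If $\tau>q+\gamma-6$, then $M_j=A'$ on $[q-\gamma,q+\gamma-10]$. So
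$\tau_j(q)\ge q+\gamma-10$ and
\[
 M_{j,q}(t)-h_X(t)=(A'-A)+\kappa(t-\tau_j(q))-\kappa(t-\tau),
\]
where each of the three terms is $O(e^{-\gamma})$. Finally, if
$\tau<q-\gamma+6$, then $M_j(r)=r+B'$ on $[q-\gamma+10,q+\gamma]$. So
$\tau_j(q)\le q-\gamma+10$, and the difference is
$(B'-B)+\kappa(\tau_j(q)-t)-\kappa(\tau-t)=O(e^{-\gamma})$.
\end{proof}

\section{Optimality}\label{sec:opt}

Every $n$-system has $P_1^*(q)=P_1(q)\le q/n$. So the following variant of
the Minkowski--Hlawka argument shows that the factor $\sqrt n$ is needed in
Theorem \ref{thm:main}\,(i), and that $\frac12\log n+O(1)$ is the exact size
of the best uniform bound for the distance from $\uL_\uu$ to the
$n$-systems.

\begin{proposition}
For each $n\ge2$, there is a unit vector $\uu\in\bR^n$ such that
$L_{\uu,1}(q)\ge q/n+\frac12\log n-3$ for arbitrarily large $q$.
\end{proposition}

\begin{proof}
Choose $\uu$ uniformly on the unit sphere, and put $R=\sqrt n\,e^{q/n}/20$.
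For $\ux\neq0$, the probability that $|\ux\cdot\uu|\le Re^{-q}$ is at most
$\sqrt n\,Re^{-q}/\|\ux\|$. As $q\to\infty$, the sum of $1/\|\ux\|$ over the
non-zero integer points with $\|\ux\|\le R$ is asymptotic to
$nv_nR^{n-1}/(n-1)$, where $v_n\le(2\pi e/n)^{n/2}$ is the volume of the
unit ball. So, for large $q$, the probability that $L_{\uu,1}(q)\le\log R$
is at most $3\sqrt n\,(\sqrt{2\pi e}/20)^n<1/2$. Hence, with probability at
least $1/2$, we have $L_{\uu,1}(q)>\log R$ for infinitely many integers $q$.
\end{proof}

Given an unbounded sequence $0<a_0<a_1<\cdots$, put
$q_i=a_i+\dots+a_{i+n-1}$. We define the \emph{$n$-system attached to
$(a_i)$} by listing in increasing order the numbers
\[
 a_i+q-q_i,\ a_{i+1},\ \dots,\ a_{i+n-1}\qquad(q_i\le q\le q_{i+1}).
\]
Its switch numbers are the $q_i$. The next result shows that the rate
$e^{-\delta}$ is best possible in Theorem \ref{thm:main}\,(ii).

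\begin{proposition}
Let $\delta=\log(N+1/2)$ for an integer $N\ge3$. There is a rigid $2$-system
$\uP$ of mesh $\delta$ such that $\sup|L_{\uu,1}-P_1^*|\ge e^{-\delta}/8$
for each unit vector $\uu\in\bR^2$.
\end{proposition}

\begin{proof}
Take the $2$-system attached to multiples $a_i$ of $\delta$ such that
$a_{i+1}-a_i$ equals $\delta$ for odd $i$, and tends to infinity for even
$i$. Suppose that $\eta=\sup|L_{\uu,1}-P_1|\le1/4$. For $i\ge1$, let
$\ux_i\in\bZ^2$ realize the first minimum at $q_i$. Comparing
$\log|\ux_i|_q$ with $P_1(q)$ at $q=q_i$ and at $q=q_i\pm1$, we find that
\[
 \big|\log\|\ux_i\|-a_i\big|\le\eta,\qquad
 \big|\log|\ux_i\cdot\uu|+a_{i+1}\big|\le\eta.
\]
For even $i$, the integer $|\det(\ux_i,\ux_{i+2})|$ is therefore
$|\ux_i\cdot\uu|\,\|\ux_{i+2}\|+o(1)$. So the interval
$[e^{\delta-2\eta},e^{\delta+2\eta}]$ contains an integer, and
$1/2\le e^\delta(e^{2\eta}-1)\le4\eta e^\delta$.
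\end{proof}

In the system attached to a sequence with $a_{i+1}-a_i\to\infty$, we may
insert a rise $r>0$ each time that $P_j$ meets $P_{j+1}$: we let $P_{j+1}$
go up by $r$, then $P_j$ by $r$, and then $P_{j+1}$ again. We keep the
levels $a_i$ at which the long ascents stop. Each of these levels is lifted
at most $n-1$ times, so the system changes by a bounded amount. For
$r=\log(3/2)$, Theorem \ref{thm:rise} shows that the new system is not
realized. Thus, in every dimension, Theorem \ref{thm:main}\,(i) has no
converse valid for all $n$-systems.

\section{Proofs of the main results}\label{sec:proof}

\subsection*{Proof of Theorem \ref{thm:main}}
For (i), let $\uP$ be given by Proposition \ref{prop:app}, and put
$\gamma=\gamma_j(q)$. By \eqref{eq:dent} and \eqref{eq:Lmu}, we have
$|L_{\uu,j}(q)-P_j^*(q)|\le\frac12\log n+O(1)$, which suffices if
$\gamma<20$. Otherwise, Proposition \ref{prop:app}\,(ii) applies to the
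indices $j-1$ and $j$, its conclusion being trivial for the indices $0$ and
$n$. Then Lemma \ref{lem:quot} with $R=\gamma/2$ gives
\[
 \rho_q\big(V_{j-1}(q),V_j(q)\big)=P_j^*(q)+O(e^{-\gamma}),
\]
and we conclude by Lemma \ref{lem:isol}, with $\gamma-2$ in place of
$\gamma$.

Part (ii) is Proposition \ref{prop:inv}. In (iii), the moving index takes
the values $1$ and $n$ at arbitrarily large times, because $P_1$ is
unbounded. So, for $1\le j<n$, infinitely many cascades meet $j$, and
$\tau_j(q)\to\infty$. In particular, restricting $\uP$ to a smaller
half-line does not change $\uP^*(q)$ for large $q$. We start at a switch
number beyond which $\uP$ is $(\log n+C)$-separated, and construct $\uu$ as
in Proposition \ref{prop:flags}. The choices made there do not involve
$\delta$. So, for any small $\eps'>0$, the estimates \eqref{eq:o1} and
\eqref{eq:o2} hold with $\eps'$ in place of $\eps$ for all late cascades. As
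each error is reset infinitely often, descending induction on $j$ shows
that the errors are ultimately $O(\eps')$. Then, for large $q$, the proofs
of Propositions \ref{prop:flags} and \ref{prop:inv} apply with $\eps'$ and
give $\|\uL_\uu(q)-\uP^*(q)\|_\infty\ll n\eps'$. \qed

\subsection*{Proof of Theorem \ref{thm:rise}}
Let $\uR$ and $K>0$ be as in the introduction. We consider only large
values of the parameter, and implied constants may now depend on $n$, $K$,
$\uP$ and $\uu$.

\smallskip
\emph{The shape of $\uP$.} If the moving index of $\uR$ passes from $j$ to
$j+1$ at $\bq$, we call $I=[\bq-2K,\bq+2K]$ a \emph{passage of type $j$}.
The difference $P_{j+1}(q)-P_j(q)$ is positive outside the passages of type
$j$, and it tends to infinity when $q$ and its distance to these passages
do. Fix a large $T$. If $\bq$ is large enough, $M_i$ is thus convex on
$[\bq-3T,\bq+3T]$ for $i\ne j$, and $M_j$ is convex on each side of $I$ in
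this interval. On each of these intervals, the corresponding sum for $\uR$
is linear and lies within $nK$ of $M_i$. Now a convex function with slopes
$0$ and $1$ which is within $nK$ of a constant is constant up to $2nK$ from
the right end. If instead it is within $nK$ of a function of slope $1$, it
has slope $1$ beyond $2nK$ from the left end. So, on $[\bq-2T,\bq+2T]$, the
moving index of $\uP$ is $j$ before $I$, it is $j$ or $j+1$ on $I$, and it
is $j+1$ after $I$. We may let $T$ tend slowly to infinity with $\bq$, while
keeping $P_{i+1}-P_i\ge T$ on that interval for $i\ne j$. The rise is then
equal to $P_j(\bq+T)-P_{j+1}(\bq-T)$, and it lies in $[0,2K]$.

Between two consecutive passages, the moving index of $\uP$ is
non-increasing. We regard its jumps there, if any, as a cascade. These
cascades satisfy (C1) and (C2) with $\delta\to\infty$, the unit steps being
the passages. In place of (C3), the next point $\ua$ is obtained from
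$\ua'$ by adding to $a'_j$ the rise at the passage of type $j$, for each
$j$ with $k\le j<\ell'$.

\smallskip
\emph{Sufficiency.} We repeat the construction of Proposition
\ref{prop:flags}, starting from a late cascade with $\ell=n$. In Lemma
\ref{lem:up}, we take for $d_j$ the integer nearest to the exponential of
the rise of type $j$. Then a passage of type $j$ changes the $j$-th error by
$o(1)$, and there is only one such passage between two consecutive cascades
which meet $j$. So, as in the proof of Theorem \ref{thm:main}\,(iii), the
errors stay small and tend to $0$, and \eqref{eq:data} holds with $o(1)$ in
place of $O(n\eps)$.

Let $U_i(q)$ change at the centers of the passages of type $i$. If $q$ is
not in such a passage, then $\tau_i(q)$ belongs to a cascade, and
$h_{U_i(q)}-M_{i,q}$ tends uniformly to $0$ as $q\to\infty$. Since passages
have bounded length, it follows that $h_{U_i(q)}(q)=M_i(q)+O(1)$ for all
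$q$. Hence $\rho_i=\rho_q(U_{i-1}(q),U_i(q))$ is $P_i(q)+O(1)$ for each $i$,
and Lemma \ref{lem:flag} shows that $\uL_\uu-\uP$ is bounded. If
$\gamma_j(q)\to\infty$, then $q\to\infty$ and $q$ avoids the passages of
types $j-1$ and $j$. So Lemmas \ref{lem:flag} and \ref{lem:quot} give
$L_{\uu,j}(q)=\rho_j+o(1)=P_j^*(q)+o(1)$.

\smallskip
\emph{Necessity.} Suppose that $\uu$ realizes $\uP$. By \eqref{eq:Lmu}, the
differences $\mu_i-P_i$ are bounded. For a passage of type $j$, put
\[
 W=V_{j-1}(\bq),\quad X=V_j(\bq-T),\quad X'=V_j(\bq+T),\quad
 Y=V_{j+1}(\bq).
\]
On $[\bq-2T,\bq+2T]$, we have $V_{j-1}=W$ and $V_{j+1}=Y$, while $V_j=X$
before $\bq-O(1)$ and $V_j=X'$ after $\bq+O(1)$. Comparing $h_X$ and
$h_{X'}$ with $M_j$, we deduce that
\[
 \tau(Y)\le\tau(X)\le\bq-2T+O(1),\qquad
 \tau(W)\ge\tau(X')\ge\bq+2T-O(1).
\]
So $h_{X'}-h_W$ and $h_Y-h_X$ vary by $o(1)$ on $[\bq-3T/2,\bq+3T/2]$. By
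Lemmas \ref{lem:quot} and \ref{lem:isol}, their values at $\bq$ are
$L_{\uu,j}(\bq+T)+o(1)$ and $L_{\uu,j+1}(\bq-T)+o(1)$. By hypothesis and
\eqref{eq:dent}, these are $P_j(\bq+T)+o(1)$ and $P_{j+1}(\bq-T)+o(1)$. Thus
the rise is
\begin{equation}\label{eq:rise}
 (h_X+h_{X'}-h_W-h_Y)(\bq)+o(1).
\end{equation}
Endow $\bR^n$ with the Euclidean structure $Q_{\bq}$. The restriction of the
linear form $\ux\mapsto e^{\bq}\,\ux\cdot\uu$ to a subspace $V$ has squared
norm $\kappa'(\bq-\tau(V))\le1$. So this form takes the value $\pm1+o(1)$ at
a unit normal to $W$ in $X$, and the value $o(1)$ at a unit normal to $W$ in
$X'$. The scalar product of these two normals is therefore $o(1)$.
Consequently $(X\cap\bZ^n)+(X'\cap\bZ^n)$ has finite index in $Y\cap\bZ^n$,
and the logarithm of this index is also given by \eqref{eq:rise}. As the
rises are bounded, their exponentials are integers up to $o(1)$. \qed

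\subsection*{Proof of Corollary \ref{cor}}
Let $\uP$ be the $n$-system attached to a sequence with
$a_{i+1}-a_i\to\infty$. Theorem \ref{thm:main}\,(iii) provides $\uu$ with
$L_{\uu,1}-P_1\to0$. Put $b_i=a_{i+1}+\dots+a_{i+n-1}$, and $F(a)=b_i$ for
$a_i\le a<a_{i+1}$. For large $a$, the inequality $P_1(q)\le a$ is
equivalent to $q\le a+F(a)$, and $L_{\uu,1}(q)\le a$ is equivalent to
$q\le a-\log\psi_\uu(e^a)$. So, for any $\eta>0$ and all large $a$,
\[
 F(a-\eta)-\eta\le-\log\psi_\uu(e^a)\le F(a+\eta)+\eta.
\]
It thus suffices to arrange that $\liminf(\omega a_i-b_i)=\log c$ and
$\limsup(\hat\omega a_{i+1}-b_i)=\log\hat c$. In terms of the ratios
$r_i=a_{i+1}/a_i$, these two quantities are
\begin{align*}
 \omega a_i-b_i
  &=a_i\,(\omega-r_i-r_ir_{i+1}-\dots-r_i\cdots r_{i+n-2}),\\
 \hat\omega a_{i+1}-b_i
  &=a_{i+1}\,(\hat\omega-1-r_{i+1}-\dots-r_{i+1}\cdots r_{i+n-2}).
\end{align*}
We take $a_0$ large and $r_i=(\alpha+\beta)/2$, except on infinitely many
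blocks of each of the following two kinds, separated by at least $n$
ordinary terms. On a block of the first kind, $r_i=\dots=r_{i+n-2}$ is
chosen so that the first quantity is $\log c$. On a block of the second
kind, $r_{i+1}=\dots=r_{i+n-2}$ is chosen so that the second quantity is
$\log\hat c$. As $a_i\to\infty$, these common values tend respectively to
$\beta$ and to $\alpha$. Hence, along the remaining indices, the first
quantity tends to $+\infty$ and the second one to $-\infty$. \qed

\begin{thebibliography}{99}

\bibitem{AW} A.~Agin and B.~Weiss, The Dirichlet spectrum,
arXiv:2412.05858.

\bibitem{Ba} L.~Babai, On Lov\'asz' lattice reduction and the nearest
lattice point problem, \emph{Combinatorica} \textbf{6} (1986), 1--13.

\bibitem{BdS} P.~Bandi and N.~de Saxc\'e, Hausdorff dimension and exact
approximation order in $\bR^n$, arXiv preprint, 2023.

\bibitem{BGMRV} V.~Beresnevich, L.~Guan, A.~Marnat, F.~Ram\'{\i}rez and
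S.~Velani, Dirichlet is not just bad and singular, \emph{Adv. Math.}
\textbf{401} (2022); arXiv:2008.04043.

\bibitem{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, A
variational principle in the parametric geometry of numbers, \emph{Adv.
Math.} \textbf{437} (2024), 109435.

\bibitem{Gr} D.~R.~Grayson, Reduction theory using semistability,
\emph{Comment. Math. Helv.} \textbf{59} (1984), 600--634.

\bibitem{KL} B.~Klartag and J.~Lehec, Affirmative resolution of Bourgain's
slicing problem using Guan's bound, \emph{Geom. Funct. Anal.} \textbf{35}
(2025); arXiv:2412.15044.

\bibitem{MM} A.~Marnat and N.~G.~Moshchevitin, An optimal bound for the
ratio between ordinary and uniform exponents of Diophantine approximation,
\emph{Mathematika} \textbf{66} (2020), 818--854.

\bibitem{PR} A.~Po\"els and D.~Roy, Parametric geometry of numbers over a
number field and extension of scalars, \emph{Bull. Soc. Math. France}
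\textbf{151} (2023).

\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz, A reverse Minkowski
theorem, \emph{Ann. of Math.} \textbf{199} (2024), 1--49;
arXiv:1611.05979.

\bibitem{Roy} D.~Roy, On Schmidt and Summerer parametric geometry of
numbers, \emph{Ann. of Math.} \textbf{182} (2015), 739--786;
arXiv:1406.3669, whose numbering we follow.

\bibitem{RW} D.~Roy and M.~Waldschmidt, Parametric geometry of numbers in
function fields, \emph{Mathematika} \textbf{63} (2017), 1114--1135.

\bibitem{Sax} N.~de Saxc\'e, Groupes arithm\'etiques et approximation
diophantienne, arXiv:2107.11543.

\bibitem{Schl} J.~Schleischitz, Exact uniform approximation and Dirichlet
spectrum in dimension at least two, \emph{Selecta Math.} \textbf{29}
(2023); arXiv:2202.04951.

\bibitem{SS09} W.~M.~Schmidt and L.~Summerer, Parametric geometry of
numbers and applications, \emph{Acta Arith.} \textbf{140} (2009), 67--91.

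\bibitem{SS13} W.~M.~Schmidt and L.~Summerer, Diophantine approximation and
parametric geometry of numbers, \emph{Monatsh. Math.} \textbf{169} (2013),
51--104.

\bibitem{Sol} O.~N.~Solan, Parametric geometry of numbers with general
flow, arXiv:2106.01707.

\bibitem{St} U.~Stuhler, Eine Bemerkung zur Reduktionstheorie quadratischer
Formen, \emph{Arch. Math.} \textbf{27} (1976), 604--610.

\end{thebibliography}

\end{document}
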